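# Uniform Steepest Descent and Multiple Poles of $\frac{1}{\Gamma(\lambda)}|f|^{2\lambda}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a polynomial $F$ on $\mathbb C^n$ with a regular leading form we attach an explicit semi-algebraic set of real dimension at most $n$, its *polar skeleton*. We prove that it carries all Lefschetz thimbles, with multiplicities bounded in terms of $n$ and $\deg F$. This gives an estimate for $\int he^F dx$ which is uniform in all coefficients of $F$, valid in every dimension, and of Phong–Stein cluster type for $n=1$.

For an isolated singularity and any polynomial form $\omega$, the mass of $\omega$ on the skeleton bounds both the position and the order of the first pole of $\frac1{\Gamma(\lambda)}\int|f|^{2\lambda}\bar f^{-h}\rho\,\omega\wedge\bar\omega'$. For $\omega=dx$ the bound is exact when the singularity is not log canonical. It is also exact in examples with arbitrarily large exponent and order.

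The same method proves a non-stationary phase theorem, and uniform smoothness of fiber integrals, from a lower bound on the complex gradient alone.

**AMS classification.** 32S25; 32S40; 42B20; 14P10.

**Key words.** Period integral; hermitian period; multiple pole; polar curve; Lefschetz thimble; oscillatory integral; semi-algebraic chain.

## 1. Introduction

### 1.1. The aim of this article

Let $f$ be a holomorphic germ on $\mathbb C^n$ with an isolated singularity. For holomorphic $n$-forms $\omega,\omega'$, an integer $h$ and a cut-off function $\rho$ equal to $1$ near $0$, put
$$
F^{\omega,\omega'}_h(\lambda):=\frac1{\Gamma(\lambda)}\int|f|^{2\lambda}\bar f^{-h}\rho\,\omega\wedge\bar\omega' .
$$
Barlet [B.25] relates the multiple poles of these functions to the higher Bernstein polynomials of the fresco generated by $\omega$. For the distribution $|f|^{2\lambda}$, the first non-trivial pole and its order are determined in [DLY], and the orders far to the left in [LY].

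These descriptions require the asymptotics of the periods, or a Bernstein polynomial. For $\omega=dx$ there are also geometric bounds for the first pole, in terms of a log resolution [MP], of Teissier's polar invariants [DM], or of the ideal $(f)+J_f^2$ (see [Mu]). Each of these statements concerns one fixed function.

Harmonic analysis asks for estimates which are uniform in the phase. In one variable, Phong and Stein [PS] bound an oscillatory integral by the clusters of complex critical points. In several variables, the stationary set method [BGZZ] bounds it by the measure of a set $\{|F-c|\le1\}$. For $F=\tau f$ that measure cannot detect decay faster than $\tau^{-1}$. It therefore misses the first pole of every rational singularity.

We look for a uniform bound without this restriction. We cut down a sublevel set one variable at a time, discarding at each step the components of the slices which contain no critical point. An Euler characteristic computation shows that no homology is lost. Semi-algebraic triviality then turns this topological statement into an inequality with a universal constant.

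Three ingredients come from elsewhere:

- building vanishing cycles inductively along polar curves, as in Lê's vanishing polyhedra [Lê];
- decomposing an oscillatory integral into thimbles, as in [M.74] and [P];
- using Hardt's theorem and the Cauchy–Crofton formula for uniform bounds (see [YC], and [BGZZ] for oscillatory integrals).

The method suggests an exact formula for the first pole of every isolated singularity. **We do not obtain that formula in general.** We prove one inequality for all singularities and all forms, and equality in the cases stated below. The remaining case is the Question in Section 5.2.

### 1.2. The main results

A polynomial $F$ on $\mathbb C^n$ of degree $d\ge2$, with leading form $F_d$, is **regular** if $F_d(x_1,\dots,x_k,0,\dots,0)$ has no critical point in $\mathbb C^k\setminus\{0\}$ for each $k\in[1,n]$. The terms of lower degree are arbitrary.

A **$k$-slice** is a fiber of the projection $\pi_k(x):=(x_{k+1},\dots,x_n)$. Put
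$$
\Gamma_0:=\mathbb C^n,\qquad \Gamma_k:=\{\partial_1F=\dots=\partial_kF=0\}.
$$
Let $K\subset\mathbb C$ be a compact segment, and set $A_0:=F^{-1}(K)$. Define $A_k$ as the union, over all $k$-slices $S$, of those connected components of $A_{k-1}\cap S$ which meet $\Gamma_k$. The **polar skeleton** is
$$
\Lambda(K):=A_n .
$$
It is compact, semi-algebraic and of real dimension at most $n$. For an $n$-form $\omega$, we write $\int_\Lambda|\omega|$ for the integral of the absolute value of $\omega$ over the $n$-dimensional smooth part of $\Lambda$. Lemma 3.1.2 expresses it as an iterated length along polar curves. For $c\in\mathbb C$ put
$$
\Lambda_c:=\bigcup_{T>0}\Lambda([c-T,c]).
$$

**Theorem 1.2.1.** *For each $n,d$ there is a constant $C$ with the following property. Let $F$ be regular of degree $d$. Assume that $\Re F\le0$ on $\mathbb R^n$ and that $\Re F\to-\infty$ at infinity in $\mathbb R^n$. Then for every polynomial $h$,*
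$$
\Big|\int_{\mathbb R^n}h\,e^F dx\Big|\le C\sum_c\int_{\Lambda_c}|h\,e^F dx| ,
$$
*where $c$ runs over the critical values of $F$ with $\Re c\le0$.*

Corollary 4.1.1 extends this to arbitrary real polynomial phases with smooth amplitudes.

We call $f$ a **model** if it is a regular polynomial and $0$ is its only critical point on $f^{-1}(0)$. Every isolated singularity is right equivalent to a model. Indeed, add a general form of large degree to a sufficiently long jet and apply Bertini's theorem. For a polynomial $n$-form $\omega$ put
$$
m_\omega(s):=\int_{\Lambda([0,s])}|\omega| .
$$

**Theorem 1.2.2.** *Let $f$ be a model in $n\ge2$ variables.*

1. *Suppose that $F_h^{\omega,\omega'}$ has a pole of order $p$ at $-\beta$ for some $\omega'$ and $h$. Then there is $\kappa>0$ such that, for all small $s>0$,*
$$
m_\omega(s)\ge\kappa\,s^\beta|\log s|^{p-1}.
$$
2. *Suppose that the log canonical threshold $c$ of $f$ at $0$ is less than $1$. Let $p$ be the order of the pole of $|f|^{2\lambda}$ at $-c$. Then*
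$$
m_{dx}(s)\asymp s^c|\log s|^{p-1}.
$$

The next two results treat the absence of critical points. They need no regularity assumption and no upper bound on the coefficients.

**Theorem 1.2.3.** *Let $F$ be a real polynomial of degree at most $d$. Assume $|\nabla F(z)|\ge L>0$ for all $z\in\mathbb C^n$ with $|z|\le3$. Then for each integer $M\ge0$ and each smooth $\varphi$ supported in the open unit ball of $\mathbb R^n$,*
$$
\Big|\int e^{iF}\varphi\,dx\Big|\le C(n,d,M)\,L^{-M}\,\|\varphi\|_{C^{M+1}} .
$$

**Theorem 1.2.4.** *Let $P:\mathbb R^n\to\mathbb R^k$ be a polynomial map of degree at most $d$. Assume*
$$
|{}^tDP(z)\,\xi|\ge|\xi|\qquad\text{for all }\xi\in\mathbb C^k\text{ and all }z\in\mathbb C^n\text{ with }|z|\le3,\ |P(z)|\le3 .
$$
*Let $\varphi$ be as above. Then $P_*(\varphi\,dx)$ has a smooth density on the open ball of radius $1/2$. Its $C^m$ norm there is at most $C(n,k,d,m)\|\varphi\|_{C^{m+k+2}}$.*

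Section 5.3 applies the last theorem to hermitian periods and to poles coming from infinity.

## 2. Semi-algebraic chains

### 2.1. Some known facts

A semi-algebraic $k$-chain is a finite integer combination of bounded oriented semi-algebraic $k$-cells, taken modulo subdivision. We use the following facts; see [H.75], [H.80] and [YC].

1. These chains compute the singular homology of semi-algebraic pairs. Semi-algebraic homeomorphisms act on them and commute with $\partial$. Stokes' formula holds for them.
2. **Hardt's theorem.** Let $(X_t)_{t\in\mathcal T}$ be a semi-algebraic family with finitely many semi-algebraic subfamilies. Then $\mathcal T$ has a finite partition into connected semi-algebraic sets, over each of which the family and its subfamilies are simultaneously semi-algebraically trivial.
3. In a semi-algebraic family of sets of dimension at most $k$, the $k$-volume inside a ball of radius $R$ is at most $CR^k$. The constant $C$ depends only on the family.
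4. A semi-algebraic function of one real variable has at most polynomial growth.
5. The compactly supported Euler characteristic $\chi$ is additive on semi-algebraic sets, and integration with respect to $\chi$ satisfies Fubini's theorem.

### 2.2. Uniform chains

**Lemma 2.2.1.** *Let $(X_t,Y_t)$ be a semi-algebraic family of pairs in $\mathbb R^m$. Let $D_t\subset X_t$ be a semi-algebraic family of compact sets, on each of which a fixed linear map $q:\mathbb R^m\to\mathbb R^n$ is injective. Let $[D_t]$ be the $n$-chain given by the orientation of $\mathbb R^n$.*

*Assume that $\partial[D_t]$ lies in $Y_t$ and that $[D_t]=0$ in $H_n(X_t,Y_t)$, for every $t$. Then*
$$
[D_t]=\partial W_t+Z_t ,
$$
*where $W_t$ is a chain in $X_t$ and $Z_t$ is a chain in $Y_t$. Their multiplicities are bounded independently of $t$, and their supports form semi-algebraic families.*

**Proof.** By Hardt's theorem we may assume that the parameter space is connected and that there is a semi-algebraic trivialization
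$$
\theta_t:(X_{t_0},Y_{t_0},D_{t_0})\longrightarrow(X_t,Y_t,D_t),\qquad\theta_{t_0}=\mathrm{id}.
$$
By invariance of domain, $\theta_t$ maps the interior of $q(D_{t_0})$ onto that of $q(D_t)$. By continuity in $t$ it preserves orientation. Hence $\theta_t[D_{t_0}]=[D_t]$. Choose $W_{t_0}$ and $Z_{t_0}$, and transport them by $\theta_t$. $\blacksquare$

The vanishing of the class may be proved by any continuous deformation, however large its derivatives are.

## 3. The polar skeleton

Throughout this section $F$ is regular, $K$ is a compact segment with an endpoint $b$, and $\Sigma:=F^{-1}(b)$. The restriction of $F$ to a slice is again regular.

### 3.1. First properties

**Lemma 3.1.1.** *The sets $A_k$ have the following properties.*

1. *They increase with $K$ and depend semi-algebraically on $(F,K)$.*
2. *We have $\Gamma_k\cap A_0\subset A_k$ and $\pi_k(A_k)=\pi_k(\Gamma_k\cap A_0)$.*
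3. *Each $A_k$ is closed, and $\pi_{k+1}$ is proper on $A_k$ for $k<n$.*

**Proof.** Monotonicity and assertion 2 follow by induction from the definition. By Hardt's theorem, belonging to the same connected component of a fiber is a semi-algebraic relation. This gives assertion 1.

For assertion 3, we first show that $(F,\pi_{k+1})$ is proper on $\Gamma_k$. Otherwise a limit direction gives a vector $v\ne0$ in $\mathbb C^{k+1}\times\{0\}$ with
$$
F_d(v)=\partial_1F_d(v)=\dots=\partial_kF_d(v)=0 .
$$
Euler's identity gives $v_{k+1}\partial_{k+1}F_d(v)=0$. The vanishing of either factor contradicts regularity or $v\neq 0$.

For $k=0$ this proves assertion 3. Assume now that $A_{k-1}$ is closed and that $\pi_k$ is proper on it. Let $p_j\in A_k$ tend to $p$. Let $C_j$ be the component containing $p_j$ in its slice of $A_{k-1}$.

The $C_j$ lie in a fixed compact set, so a subsequence converges in the Hausdorff metric. The limit is connected, lies in one slice of $A_{k-1}$, contains $p$ and meets $\Gamma_k$. Thus $p\in A_k$, and $A_k$ is closed.

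It follows that $\pi_k$ is proper on $A_k$. Its image is $\pi_k(\Gamma_k\cap A_0)$, which is proper over $\mathbb C^{n-k-1}$ by the first step. $\blacksquare$

In particular $\Lambda(K)$ is compact. For a $k$-slice $S$, the **polar curve** $\Gamma_{k-1}\cap S$ is a complete intersection curve. Both $F$ and $x_k$ are finite maps on it.

**Lemma 3.1.2.** *The skeleton $\Lambda=\Lambda(K)$ has dimension at most $n$. For each non-negative Borel function $g$,*
$$
\int_\Lambda g\,|dx|=\int\!\cdots\!\int g\,\mathbf 1_\Lambda\;d\mathcal H^1(x_1)\cdots d\mathcal H^1(x_n),
$$
*where $\mathcal H^1$ is length in $\mathbb C$.*

**Proof.** By Lemma 3.1.1, for each $k$-slice $S$,
$$
x_k(\Lambda\cap S)\subset x_k\big(\Gamma_{k-1}\cap S\cap F^{-1}(K)\big).
$$
The right side has real dimension at most $1$. This gives the dimension bound.

Take a smooth cell decomposition compatible with the projections $\pi_k$. Each $n$-cell then has a triangular parametrization $x_k=\gamma_k(t_k,\dots,t_n)$ by real variables. On such a cell,
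$$
|dx|=\prod_k|\partial\gamma_k/\partial t_k|\;dt .
$$
Cells of smaller dimension contribute to neither side. $\blacksquare$

Along the polar curve we have $|dx_k|=|dF|/|\partial_kF|$. So each of these $n$ integrations can be parametrized by $K$.

### 3.2. The homology of the skeleton

Let $G$ be a regular polynomial on $\mathbb C^k$. Its fibers are transversal to the hyperplane at infinity. Hence Picard–Lefschetz theory applies as for a proper map with isolated critical points (see [Br], [P]). We use two consequences.

- **(PL1)** The group $H_j(G^{-1}(K),G^{-1}(b);\mathbb Z)$ is zero for $j\ne k$ and free for $j=k$.
- **(PL2)** Let $Q$ be a closed half-plane. Let $Q'\subset Q$ be the union of a parallel closed half-plane and of the perpendicular segments joining it to the critical values in $Q$. Then $G^{-1}(Q')\subset G^{-1}(Q)$ is a homology equivalence.

Let $\mu_k(p)$ be the Milnor number at $p$ of the restriction of $F$ to the $k$-slice through $p$. By convention $\mu_0=1$.

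**Theorem 3.2.1.** *For each $k\in[1,n]$ the following statements hold.*

1. *Let $S$ be a $k$-slice and $C$ a connected component of $A_{k-1}\cap S$. Then $H_*(C,C\cap\Sigma;\mathbb Z)$ is concentrated in degree $k$. In that degree it is free of rank*
$$
\sum_{p\in C\setminus\Sigma}\mu_k(p).
$$
2. *In each $m$-slice with $m\ge k$, the inclusion $A_k\subset A_{k-1}$ induces an isomorphism on homology relative to $\Sigma$.*

*In particular,*
$$
H_*\big(\Lambda(K),\Lambda(K)\cap\Sigma\big)\simeq H_*\big(F^{-1}(K),\Sigma\big).
$$

**Proof.** We argue by induction on $k$. By assertion 2 at the preceding levels,
$$
H_*(A_{k-1}\cap S,\ A_{k-1}\cap S\cap\Sigma)\simeq H_*(A_0\cap S,\ S\cap\Sigma).
$$
By (PL1) this group is free and concentrated in degree $k$. So is its direct summand $H_*(C,C\cap\Sigma)$. It remains to compute the Euler characteristic of this summand, which is $\chi(C\setminus\Sigma)$.

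Let $S'\subset S$ be a $(k-1)$-slice. For $k\ge2$, the set $C\cap S'$ is a union of components of $A_{k-2}\cap S'$. The induction hypothesis therefore gives
$$
\chi\big((C\cap S')\setminus\Sigma\big)=(-1)^{k-1}\sum_{p\in(C\cap S')\setminus\Sigma}\mu_{k-1}(p).
$$
For $k=1$ this identity is trivial, since $S'$ is a point. Fubini's theorem gives
$$
\chi(C\setminus\Sigma)=(-1)^{k-1}\int_{C\setminus\Sigma}\mu_{k-1}\,d\chi .\tag{1}
$$

The function $\mu_{k-1}$ is supported on the polar curve $\Gamma:=\Gamma_{k-1}\cap S$. Let $e(p)$ be the local degree at $p$ of the finite map $F:\Gamma\to\mathbb C$. On each branch of $\Gamma$ we have $dF=\partial_kF\,dx_k$, so
$$
\operatorname{ord}(F-F(p))=\operatorname{ord}(\partial_kF)+\operatorname{ord}(x_k-x_k(p)).
$$
Summing over the branches, with their multiplicities, gives Teissier's formula [T]:
$$
e(p)=\mu_k(p)+\mu_{k-1}(p).\tag{2}
$$

By Lemma 3.1.1 we have $\Gamma\cap F^{-1}(K)\subset A_{k-1}$. Hence $C\cap\Gamma$ is open and closed in $\Gamma\cap F^{-1}(K)$. By conservation of number, the sum
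$$
\delta:=\sum_{p\in C\cap\Gamma,\ F(p)=s}e(p)
$$
is independent of $s\in K$. A half-open interval has Euler characteristic zero, so
$$
\int_{(C\cap\Gamma)\setminus\Sigma}e\,d\chi=\delta\,\chi(K\setminus\{b\})=0 .
$$
Together with (1) and (2), this gives
$$
\chi(C\setminus\Sigma)=(-1)^k\sum_{p\in C\setminus\Sigma}\mu_k(p).
$$
Assertion 1 follows.

In particular, a component which does not meet $\Gamma_k$ has no relative homology or cohomology. So $A_k\subset A_{k-1}$ induces an isomorphism on cohomology relative to $\Sigma$ in every fiber of $\pi_k$.

Both sets are closed, and $\pi_k$ is proper on them. Proper base change and the Leray spectral sequence give an isomorphism on relative cohomology in every $m$-slice with $m\ge k$. The groups are finitely generated, so the same holds for homology. $\blacksquare$

## 4. Uniform estimates

### 4.1. The cluster estimate

**Proof of Theorem 1.2.1.** Take $T>0$ such that $\Re c>-T$ for all critical values $c$. When $\Re c\le0$, let $K_c$ be the horizontal segment from $c$ to the line $\{\Re=-T\}$. Put
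$$
X:=\{\Re F\le0\},\qquad Y_0:=\{\Re F\le-T\},\qquad Y:=Y_0\cup\bigcup_c\Lambda(K_c).
$$
By monotonicity we may keep only the maximal segments $K_c$, and these are disjoint.

By (PL2), the inclusion $Y_0\cup\bigcup_c F^{-1}(K_c)\subset X$ is a homology equivalence. Excision and Theorem 3.2.1 allow us to replace each $F^{-1}(K_c)$ by $\Lambda(K_c)$. Hence
$$
H_*(X,Y)=0 .
$$

The set $D:=\{x\in\mathbb R^n:\Re F(x)\ge-T\}$ is compact, lies in $X$ and has its boundary in $Y_0$. All these sets depend semi-algebraically on $(F,T)$. Lemma 2.2.1 gives $[D]=\partial W+Z$, where $Z$ lies in $Y$ and has multiplicities at most $C(n,d)$.

The form $he^Fdx$ is closed, so
$$
\Big|\int_Dhe^Fdx\Big|\le C\sum_c\int_{\Lambda(K_c)}|he^Fdx|+Ce^{-T}\int_{\operatorname{supp}Z}|h\,dx| .
$$
Now fix $F$ and $h$. The support of $Z$ is compact and semi-algebraic in $T$. By facts 3 and 4 of Section 2.1, the last integral has polynomial growth in $T$. Letting $T\to\infty$ proves the theorem. $\blacksquare$

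Write $m(F):=\sum_c\int_{\Lambda_c}|e^Fdx|$, where the sum is the one in Theorem 1.2.1.

**Corollary 4.1.1.** *Let $d$ be even, let $P$ be any real polynomial of degree less than $d$, and let $\varphi\in C_c^\infty(\mathbb R^n)$. Put*
$$
G:=\sum_k x_k^d,\qquad \psi:=e^G\varphi,\qquad F_\xi:=iP+i\,\xi\cdot x-G .
$$
*Then*
$$
\Big|\int e^{iP}\varphi\,dx\Big|\le C(n,d)\int|\hat\psi(\xi)|\,m(F_\xi)\,d\xi .
$$

**Proof.** Each $F_\xi$ satisfies the hypotheses of Theorem 1.2.1. Apply Fourier inversion to $\psi$. $\blacksquare$

### 4.2. Non-stationary phase

For a smooth function $a$ on $\mathbb R^m$ we use the usual almost analytic extension
$$
\tilde a(x+iy):=\sum_{|\alpha|\le M}\partial^\alpha a(x)\frac{(iy)^\alpha}{\alpha!}.
$$
On bounded sets it satisfies
$$
|\tilde a|\le C\|a\|_{C^{M+1}},\qquad|\bar\partial\tilde a|\le C|y|^M\|a\|_{C^{M+1}}.\tag{3}
$$

**Proof of Theorem 1.2.3.** Put $D:=\{x\in\mathbb R^n:|x|\le2\}$ and
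$$
X:=\{z:|z|\le3,\ \Im F(z)\ge L|\Im z|\},\qquad Y:=\{z\in X:\Im F(z)\ge L\ \text{ or }\ |\Re z|\ge1\}.
$$
Let $z_t$, $0\le t\le1$, be a trajectory of the unit vector field $i\,\overline{\nabla F}/|\nabla F|$ which starts in $D$. Then
$$
|z_t-z_0|\le t,\qquad \Im F(z_t)\ge Lt .
$$
So this homotopy stays in $X$, keeps $\partial D$ in $Y$ and ends in $Y$. Thus $[D]=0$ in $H_n(X,Y)$.

Apply Lemma 2.2.1 with parameters $(F,L)$. The chains $W$ and $Z$ lie in the ball of radius $3$. By fact 3 of Section 2.1, their volumes, counted with multiplicities, are at most $C(n,d)$. Stokes' formula gives
$$
\int_De^{iF}\varphi\,dx=\int_We^{iF}\,\bar\partial\tilde\varphi\wedge dz+\int_Ze^{iF}\tilde\varphi\,dz .
$$
On $X$ we have $|e^{iF}|\,|\Im z|^M\le C_ML^{-M}$. At each point of $Y$, either $\tilde\varphi=0$ or $|e^{iF}|\le e^{-L}\le C_ML^{-M}$. The result follows from (3). $\blacksquare$

### 4.3. Fiber integrals

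**Proof of Theorem 1.2.4.** Fix a smooth function $\vartheta$ supported in the open unit ball of $\mathbb R^k$ and equal to $1$ on the ball of radius $1/2$. Put $a(x,s):=\varphi(x)\vartheta(s)$ and $M:=m+k+1$.

By Fourier inversion it suffices to prove, for all unit vectors $e\in\mathbb R^k$ and all $\tau\ge1$,
$$
\Big|\int e^{i\tau\,e\cdot P(x)}a(x,P(x))\,dx\Big|\le C\tau^{-M}\|\varphi\|_{C^{M+1}} .\tag{4}
$$
We work on the graph $w=P(z)$ in $\mathbb C^{n+k}$. Let $D$ be the set of its real points with $|z|\le2$ and $|w|\le2$. Define subsets of the graph by
$$
X:=\{|z|\le3,\ |w|\le3,\ e\cdot\Im w\ge\max(|\Im z|,|\Im w|)\},
$$
$$
Y:=X\cap\{e\cdot\Im w\ge1\ \text{ or }\ |\Re z|\ge1\ \text{ or }\ |\Re w|\ge1\}.
$$
The vector field
$$
V:=i\,DP^*(DP\,DP^*)^{-1}e
$$
satisfies $DP\cdot V=ie$. By hypothesis $|V|\le1$ wherever $|z|\le3$ and $|w|\le3$.

Along a trajectory starting in $D$ we have $w_t=w_0+ite$ and $|z_t-z_0|\le t$ for $0\le t\le1$. As before, it follows that $[D]=0$ in $H_n(X,Y)$.

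Apply Lemma 2.2.1 with parameters $(P,e)$. It gives chains $W$ and $Z$ of bounded volume in $\mathbb C^{n+k}$. Stokes' formula for $e^{i\tau e\cdot w}\tilde a(z,w)\,dz$, together with (3), gives (4). $\blacksquare$

## 5. Location and order of the poles

### 5.1. From the skeleton to the poles

Let $f$ be a model in $n\ge2$ variables. We recall the following facts from [M.74].

Let $\gamma_s$ be a horizontal family of vanishing cycles at $0$, and write $\omega=du$. There is a convergent expansion
$$
\int_{\gamma_s}u=\sum_{\xi>0,\ 0\le j<n}c_{\xi,j}\,s^\xi(\log s)^j ,\tag{5}
$$
where the rational numbers $\xi$ lie in finitely many classes modulo $\mathbb Z$. Its derivative is the period $\int_{\gamma_s}\omega/df$.

The periods are injective on the localized Brieskorn module
$$
\mathcal G:=\Omega^n_0[1/f]\big/df\wedge d\Omega^{n-2}_0[1/f].
$$
This is a regular meromorphic connection, and the holomorphic forms give a lattice in it. Consequently, for each $M$, a class whose exponents $\xi$ are all large enough has a representative $f^M\omega_1$ with $\omega_1$ holomorphic.

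**Lemma 5.1.1.** *For each family $\gamma_s$ there is a constant $C$ such that, for small $s>0$,*
$$
\Big|\int_{\gamma_s}u\Big|\le C\,m_\omega(s).
$$

**Proof.** By Hardt's theorem, the triple
$$
\big(f^{-1}[0,s],\ f^{-1}(s),\ \Lambda([0,s])\big)
$$
is semi-algebraically trivial over some interval $]0,s_1[$. Fix a small $s_0$ in this interval.

The cycle $\gamma_{s_0}$ bounds in $f^{-1}[0,s_0]$. By Theorem 3.2.1 there is a chain $Z_{s_0}$ in $\Lambda([0,s_0])$ whose boundary is homologous to $\gamma_{s_0}$ in the fiber. Transport it by the trivialization. We obtain chains $Z_s$ with fixed multiplicities, and $\partial Z_s$ is homologous to $\gamma_s$ in $f^{-1}(s)$.

The form $u$ is closed on each fiber, so $\int_{\gamma_s}u=\int_{Z_s}\omega$. $\blacksquare$

**Proof of Theorem 1.2.2, part 1.** Let $\xi_0$ be the least exponent occurring in (5) as $\gamma$ varies. Let $j_0$ be the largest power of the logarithm occurring with $\xi_0$. Lemma 5.1.1 gives
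$$
m_\omega(s)\ge\kappa\,s^{\xi_0}|\log s|^{j_0}.
$$
It remains to show that $F_h^{\omega,\omega'}$ has no pole to the right of $-\xi_0$, and a pole of order at most $j_0+1$ at $-\xi_0$. This is the usual argument by Stokes' formula (compare [B.25, Section 4.2]), which we recall.

Given $M$, take $M'$ large and put
$$
b(\lambda):=(\lambda+\xi_0)^{j_0+1}\prod_{\xi_0<\xi<M'}(\lambda+\xi)^n ,
$$
where $\xi$ runs over the exponents occurring in (5). Then in $\mathcal G$ we have
$$
b(-\partial_ss)[\omega]=[f^M\omega_1]
$$
with $\omega_1$ holomorphic.

Any meromorphic $n$-form can be written as $\eta=(df/f)\wedge v$, and then
$$
d(f^\lambda v)=f^\lambda(\lambda\eta+dv),\qquad[dv]=\partial_ss[\eta].
$$
Moreover $f^\lambda df\wedge dw=-d(f^\lambda df\wedge w)$. It follows that
$$
f^\lambda\big(b(\lambda)\omega-f^M\omega_1\big)=d\big(f^\lambda v(\lambda)\big)
$$
for some $v(\lambda)\in\Omega_0^{n-1}[1/f][\lambda]$. Multiply by $\bar f^{\lambda-h}\rho\,\bar\omega'/\Gamma(\lambda)$ and integrate. We find that
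$$
b(\lambda)F_h^{\omega,\omega'}(\lambda)-F_h^{f^M\omega_1,\omega'}(\lambda)
$$
is an integral over the support of $d\rho$.

On that support $f$ is a submersion. Such an integral has at most simple poles at integers, and the factor $1/\Gamma(\lambda)$ removes those with $\Re\lambda<0$. For the same reason, the choice of $\rho$ does not affect the poles in this half-plane.

The function $F_h^{f^M\omega_1,\omega'}$ is holomorphic for $2\Re\lambda>h-M$. All poles of $F_h^{\omega,\omega'}$ are negative, by Bernstein's identity (see [B.25, Section 4.2]). Since $M$ is arbitrary, the assertion follows.

If all periods of $\omega$ vanish, the same argument with $b=1$ shows that there is no pole. $\blacksquare$

### 5.2. Exactness

**Proposition 5.2.1.** *With $c$ and $p$ as in Theorem 1.2.2, we have for small $s$*
$$
\int_{\Lambda([-s,s])}|dx|\le C\,s^c|\log s|^{p-1}.
$$

**Proof.** These skeleta lie in a fixed compact set, and $|f|\le s$ on them. Take a log resolution $\sigma$ of $f$ which is an isomorphism outside $f^{-1}(0)$. The part of the skeleton inside $f^{-1}(0)$ has zero mass, because $dx$ vanishes on a complex hypersurface.

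Cover the preimage of the skeleta by finitely many compact semi-algebraic charts. In each chart there are coordinates $u_i=r_ie^{i\theta_i}$, with $r_i\le1$, such that
$$
|f\circ\sigma|\asymp\prod r_i^{N_i},\qquad|\sigma^*dx|\asymp\prod r_i^{\nu_i}\;|d\log u_1\wedge\dots\wedge d\log u_n| .
$$
Here $c$ is the least ratio $\nu_i/N_i$. By positivity of the integrand, $p$ is the largest number of components with this ratio passing through one point. Since $c<1$, all these components lie over $0$.

Expand $d\log u_i=dr_i/r_i+i\,d\theta_i$. Each term of the product uses the variables $r_i$ for $i$ in some subset $J$, and the variables $e^{i\theta_i}$ for $i\notin J$. The projection of the skeleton to these $n$ variables is semi-algebraic. So almost all its fibers are finite, of cardinality bounded independently of $s$. The term is therefore at most
$$
C\int\ \sup_{(r_i)_{i\notin J}}\Big(\prod r_i^{\nu_i}\ \mathbf 1_{\prod r_i^{N_i}\le Cs}\Big)\prod_{i\in J}\frac{dr_i}{r_i}.
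$$
The constraint is preserved when any $r_i$ decreases. Averaging over the intervals $[r_i/2,r_i]$ for $i\notin J$ thus bounds the last expression by
$$
C\int_{r\in[0,1]^n,\ \prod r_i^{N_i}\le Cs}\ \prod r_i^{\nu_i}\frac{dr_i}{r_i}\ \le\ C\,s^c|\log s|^{p-1}.\qquad\blacksquare
$$

**Proof of Theorem 1.2.2, part 2.** The upper bound follows from the proposition and monotonicity. The lower bound is part 1, applied with $\omega=\omega'=dx$, $h=0$ and $\rho\ge0$. $\blacksquare$

**Question.** Let $-\tilde\alpha$ be the largest root of the reduced Bernstein polynomial of a model $f$, and let $p$ be its multiplicity. For general linear coordinates, do we always have
$$
m_{dx}(s)\asymp s^{\tilde\alpha}|\log s|^{p-1}\ ?
$$
The difficulty is to exclude cancellation among the cells of largest mass when $\tilde\alpha>1$.

### 5.3. Absence of poles

**Corollary 5.3.1.** *Let $f$ be any complex polynomial of degree at most $d$. Assume $|\nabla f|\ge1$ on $\{|z|\le5,\ |f|\le5\}$. Let $\varphi$ be a smooth $(n,n)$-form supported in the open unit ball. Then the hermitian period satisfies*
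$$
\Big\|\,s\mapsto\int_{f=s}\frac{\varphi}{df\wedge d\bar f}\,\Big\|_{C^m(|s|<1/2)}\le C(n,d,m)\,\|\varphi\|_{C^{m+4}} .
$$

**Proof.** Apply Theorem 1.2.4 to $P=(\Re f,\Im f)$. In unitary coordinates its complexification is
$$
2^{-1/2}(z,w)\longmapsto2^{-1/2}\big(f(z),\overline{f(\bar w)}\big).
$$
The hypothesis of that theorem holds because $3\sqrt2<5$. $\blacksquare$

**Corollary 5.3.2.** *Let $f$ be a polynomial satisfying Malgrange's condition: for some $\delta>0$,*
$$
(1+|z|)\,|\nabla f(z)|\ge\delta\qquad\text{whenever }|f(z)|\le\delta .
$$
*Let $\vartheta$ be smooth with compact support in $\{|s|<\delta/30\}$. Let $\varphi$ be a smooth $(n,n)$-form on $\mathbb C^n$. Assume that, for some $\varepsilon>0$ and all $\alpha$,*
$$
|\partial^\alpha\varphi|\le C_\alpha(1+|z|)^{-2n-\varepsilon-|\alpha|}.
$$
*Then for each $h\in\mathbb Z$ the function*
$$
\frac1{\Gamma(\lambda)}\int_{\mathbb C^n}|f|^{2\lambda}\bar f^{-h}\,\vartheta(f)\,\varphi
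$$
*extends to an entire function of $\lambda$.*

**Proof.** Take a Whitney partition of unity subordinate to balls of center $z_j$ and radius $r_j:=(1+|z_j|)/10$. The polynomials
$$
w\longmapsto15\,\delta^{-1}f(z_j+r_jw)
$$
satisfy the hypothesis of Corollary 5.3.1.

After rescaling, the $j$-th piece of $\varphi$ has norm $O(r_j^{-\varepsilon})$ in each $C^m$. There are boundedly many balls at each dyadic scale. Summing, we see that the fiber integral of $\varphi$ is smooth on $\{|s|<\delta/30\}$. We conclude because $|s|^{2\lambda}\bar s^{-h}/\Gamma(\lambda)$ is an entire family of distributions on $\mathbb C$. $\blacksquare$

## 6. Examples

**One variable.** For $n=1$, the set $\Lambda([c-r,c])$ is a union of boundedly many connected curves of bounded complexity, each containing a critical point $z$. Suppose that one of them has diameter $\delta$. Its length is $O(\delta)$, and it contains $d+1$ points whose distances to $z$ are spaced by $\delta/2d$. Lagrange interpolation at these points gives
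$$
|F^{(j)}(z)|\,\delta^j\le Cr\qquad(2\le j\le d).
$$
Hence Theorem 1.2.1 yields
$$
\Big|\int_{\mathbb R}e^Fdx\Big|\le C\sum_{F'(z)=0,\ \Re F(z)\le0}e^{\Re F(z)/2}\,\min_{2\le j\le d}|F^{(j)}(z)|^{-1/j}.
$$
The minimum is the scale of the cluster of critical points at $z$, as in [PS].

**Poles of arbitrary position and order.** We use the following observation.

**Lemma 6.0.1.** *Let $f(x)$ and $g(y)$ be models of the same degree, and assume that $f+g$ is a model. Then for small $s$,*
$$
\Lambda^{f+g}([-s,s])\subset\Lambda^f([-2s,2s])\times\Lambda^g([-s,s]).
$$

**Proof.** Put $K:=[-s,s]$. After the steps in the variables $x$, we obtain the set
$$
\{(x,y):x\in\Lambda^f(K-g(y))\}.
$$
It lies over the closed sets $g^{-1}(K-c)$, where $c$ runs over the critical values of $f$. These sets are disjoint for small $s$. Only the piece with $c=0$ contains a critical point of $f+g$, so only this piece survives the last step. On it, $K-g(y)\subset[-2s,2s]$.

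At each remaining step, a retained component projects to a connected set which meets the corresponding polar variety of $g$. By induction, its projection lies in the corresponding set $A_k$ for $g$. $\blacksquare$

Now take
$$
f(x,y):=x^2y^2+x^5+y^5 .
$$
Its critical values are $0$ and $16/3125$, and it is a model. Its Newton polygon gives $c=1/2$ and $p=2$. The sum $f_r$ of $r$ copies of $f$ in separate variables is again a model. Lemma 6.0.1 and Proposition 5.2.1 give, for $f_r$,
$$
m_{dx}(s)=O\big(s^{r/2}|\log s|^r\big).
$$
By the Thom–Sebastiani theorem for periods [M.74], the expansion (5) of $dx$ contains the term $s^{r/2}(\log s)^r$. So Lemma 5.1.1 shows that this estimate is exact.

By [DLY], the first non-trivial pole is at $-r/2$ and has order $r+1$. The skeleton therefore recovers both numbers. For $r>2$ this is beyond the range of sublevel set estimates.

**The complex hypothesis is needed.** The phase $F(x)=Lx+L^3x^3$ satisfies $F'\ge L$ on $\mathbb R$. If $\varphi(0)\ne0$, then $\int e^{iF}\varphi\,dx$ is asymptotic to a non-zero multiple of $L^{-1}$. So a lower bound for the gradient at real points is not enough in Theorem 1.2.3.

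**A bounded holomorphic vector field need not exist.** Consider the phase
$$
F:=L\big(x_1+T(x_1uv+x_2u^2+x_3v^2)\big),
$$
whose cubic part is Perazzo's cubic. On all of $\mathbb C^5$,
$$
|\nabla F|\ge L\max\big(|1+Tuv|,\ T|u|^2,\ T|v|^2\big)\ge L/2 .
$$
Theorem 1.2.3 therefore gives rapid decay in $L$, uniformly in $T>0$.

Let $V$ be a holomorphic vector field with $VF=1$. On $\{x=0\}$, its first component is congruent to $(1-Tuv)/L$ modulo $(u^2,v^2)$. By Cauchy's inequalities, its supremum on the unit ball is at least a constant times $T/L$. So the usual integration by parts has no uniformly bounded holomorphic vector field available here.

## References

[B.25] D. Barlet, *Generalized Brieskorn modules II: Higher Bernstein polynomials and multiple poles*, arXiv:2503.04383.

[BGZZ] S. Basu, S. Guo, R. Zhang, P. Zorin-Kranich, *A stationary set method for estimating oscillatory integrals*, arXiv:2103.08844.

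[Br] S. A. Broughton, *Milnor numbers and the topology of polynomial hypersurfaces*, Invent. Math. 92 (1988).

[DLY] D. Davis, A. C. Lőrincz, R. Yang, *Archimedean zeta functions, singularities, and Hodge theory*, arXiv:2412.07849.

[DM] B. Dirks, M. Mustaţă, *Minimal exponents of hyperplane sections: a conjecture of Teissier*, J. Eur. Math. Soc. 25 (2023).

[H.75] R. Hardt, *Topological properties of subanalytic sets*, Trans. Amer. Math. Soc. 211 (1975).

[H.80] R. Hardt, *Semi-algebraic local-triviality in semi-algebraic mappings*, Amer. J. Math. 102 (1980).

[Lê] Lê Dũng Tráng, *Polyèdres évanescents et effondrements*, in *A Fête of Topology*, Academic Press (1988).

[LY] A. C. Lőrincz, R. Yang, *Filtrations on D-modules and multiplicities of roots of Bernstein–Sato polynomials*, arXiv:2609.05215.

[M.74] B. Malgrange, *Intégrales asymptotiques et monodromie*, Ann. Sci. École Norm. Sup. 7 (1974).

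[MP] M. Mustaţă, M. Popa, *Hodge ideals for $\mathbb Q$-divisors, $V$-filtration, and minimal exponent*, Forum Math. Sigma 8 (2020).

[Mu] M. Mustaţă, *On some invariants of hypersurface singularities*, arXiv:2603.15579.

[P] F. Pham, *Vanishing homologies and the $n$ variable saddlepoint method*, Proc. Sympos. Pure Math. 40, Part 2 (1983).

[PS] D. H. Phong, E. M. Stein, *Oscillatory integrals with polynomial phases*, Invent. Math. 110 (1992).

[T] B. Teissier, *Cycles évanescents, sections planes et conditions de Whitney*, Astérisque 7–8 (1973).

[YC] Y. Yomdin, G. Comte, *Tame Geometry with Application in Smooth Analysis*, Lecture Notes in Math. 1834, Springer (2004).
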